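\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the sharp interface limit\\
for a monostable equation in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\vspace{10pt}

\begin{abstract}
We study a spatially periodic monostable reaction-diffusion equation in the
hyperbolic scaling. Alfaro and Giletti proved that, starting from a convex
habitat, its solutions converge to a sharp interface which moves at the
minimal speed of the pulsating fronts in the normal direction. We give a
short proof of their theorem. The estimate from below, which is the difficult
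half, follows from one minimization and one blow-up. It needs no
regularization of the interface, no iteration in time, no estimate that is
uniform in the direction, and no theory of discontinuous viscosity solutions.
\end{abstract}

\section{Introduction}\label{s:intro}

This note is about the limit $\ep\to0$ in the problem
\[
(P^\ep)\quad
\begin{cases}
\partial_t u^\ep=\ep\Delta u^\ep+\dfrac1\ep f\left(\dfrac x\ep,u^\ep\right)
 &\text{in }(0,\infty)\times\R^N,\vspace{5pt}\\
u^\ep(0,x)=g(x)&\text{in }\R^N,
\end{cases}
\]
which is the invasion model
\begin{equation}\label{eq}
\partial_t u=\Delta u+f(x,u)
\end{equation}
observed at times and distances of order $1/\ep$. We fix a lattice
$\Lambda=L_1\mathbb Z\times\dots\times L_N\mathbb Z$, with $L_i>0$, and work
under the two hypotheses below.

\begin{assumption}[Periodic monostable reaction]\label{hyp:f}
The function $f:\R^N\times\R_+\to\R$ is $\Lambda$-periodic in $x$, of class
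$C^{1,\alpha}$ in $(x,u)$ and $C^2$ in $u$. Moreover,
\begin{itemize}
\item[$(i)$] $f\geq0$ on $\R^N\times[0,1]$, and
$f(\cdot,0)\equiv f(\cdot,1)\equiv0$;
\item[$(ii)$] $f(\cdot,u)\not\equiv0$ for each $u\in(0,1)$;
\item[$(iii)$] for some $\rho>0$, every $f(x,\cdot)$ is nonincreasing on
$(1-\rho,1]$.
\end{itemize}
\end{assumption}

\begin{assumption}[Initial habitat]\label{hyp:g}
The function $g:\R^N\to[0,1)$ is continuous, and the open set
$\Omega_0:=\{g>0\}$ is nonempty, bounded and convex. We write
$\Gamma_0:=\partial\Omega_0$.
\end{assumption}

The solution $u^\ep$ is then continuous on $Q:=[0,\infty)\times\R^N$, with
values in $[0,1]$. Points of space-time are written $z=(t,x)$ or
$\zeta=(s,y)$, and $B(\zeta,r)$ is the open Euclidean ball of $\R^{1+N}$ with
center $\zeta$ and radius $r$.

\medskip

We turn to earlier work. The limit of $(P^\ep)$ was identified by Alfaro and
Giletti \cite{AG}, who also assume that $\Gamma_0$ is smooth and that
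$g\in C^2(\overline{\Omega_0})$. To bound $u^\ep$ from below, they regularize
the limit motion by vanishing viscosity, prove that a layer is generated, and
advance it through time steps of order $\sqrt\ep$ by means of local
subsolutions. This relies on a spreading theorem that is uniform in the
direction, proved in the companion paper \cite{AG-dir}.

Lin and Zlato\v{s} \cite{LZ} recovered the result, without smoothness of
$\Gamma_0$, within a much broader study of random media. By a method related
to that of Barles and Souganidis \cite{BS}, they show that the lower limit of
$u^\ep$ is a discontinuous viscosity supersolution of a Hamilton-Jacobi
equation. They then use the theory of such solutions \cite{BSS,Sor} and the
Hopf formula.

A neighboring question is the large time shape of solutions of \eqref{eq}.
For compactly supported data, Rossi \cite{Rossi} (see also the survey
\cite{Rossi-survey}) answers it by looking at the first contact between a
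level set of the solution and the dilations of a fixed regular set. Translating
around the contact points, he obtains an entire solution which is bounded
below on a half-space that moves too slowly. Unbounded initial supports are
studied by Guo, Hamel and Rossi \cite{GHR} for KPP, ignition and bistable
reactions.

\medskip

Our contribution concerns the proof and not the statement. We combine Rossi's
idea, of which Lemma \ref{lem:ball} is a space-time variant, with the doubling
of variables of Crandall and Lions \cite{CL}. One variable runs over the set
$\{u^\ep\leq\sigma\}$, and the other is the argument of the solution of the
limit problem. At a minimum point, the first variable yields a space-time ball
on which $u^\ep>\sigma$, and the second shows that the boundary of this ball
is slower than the minimal front. The ball thus takes the place of a smooth
approximate interface. After blow-up a single direction is left, so
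Weinberger's classical spreading theorem \cite{Wein} gives the conclusion.

\section{Some classical results}\label{s:known}

We first state the facts on \eqref{eq} that we use, and then define the limit
interface.

\subsection{Pulsating fronts and spreading in a fixed direction}

A \emph{pulsating front} with direction $n\in\mathbb S^{N-1}$ and speed $c>0$
is a solution of \eqref{eq} on $\R\times\R^N$ of the form $U(x\cdot n-ct,x)$.
Here $0<U<1$, $U$ is $\Lambda$-periodic in its second variable, and
$U(-\infty,x)=1$, $U(+\infty,x)=0$ uniformly in $x$.

\begin{theo}[Minimal speed and spreading, \cite{BH}, \cite{Wein}]
\label{th:known}
Let Assumption \ref{hyp:f} hold and fix $n\in\mathbb S^{N-1}$. There is
$c^*(n)>0$ with the following properties.
\begin{itemize}
\item[$(i)$] A pulsating front with direction $n$ and speed $c$ exists exactly
when $c\geq c^*(n)$.
\item[$(ii)$] Let $\sigma\in(0,1)$, and let $V$ be the solution of \eqref{eq}
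with $V(0,x)=\min\{\sigma,\max\{0,-x\cdot n\}\}$. Then, for every $c<c^*(n)$,
\[
\inf_{x\cdot n\leq ct}V(t,x)\to1\quad\text{as }t\to\infty.
\]
\end{itemize}
\end{theo}

Both parts are recalled in \cite[Subsection 2.1]{AG-dir} under these
hypotheses on $f$. Neither asserts any uniformity in $n$.

\subsection{On the limit problem}\label{ss:limit}

Set $H(p):=|p|\,c^*(p/|p|)$ for $p\neq0$, and $H(0):=0$. The motion with
normal velocity $c^*(n)$ is defined through
\[
(P^0_{HJ})\quad
\begin{cases}
\partial_t w+H(\nabla w)=0&\text{in }(0,\infty)\times\R^N,\\
w(0,x)=w_0(x)&\text{in }\R^N,
\end{cases}
\]
where $w_0$ is \emph{admissible}, that is, uniformly continuous with
$\{w_0<0\}=\Omega_0$ and $\{w_0=0\}=\Gamma_0$. Since $H$ is continuous
\cite{AG-dir}, this problem has a unique viscosity solution, and the sets
\[
\Omega_t:=\{x:w(t,x)<0\},\qquad\Gamma_t:=\{x:w(t,x)=0\}
\]
are the same for all admissible $w_0$ \cite[Chapter 4]{Giga}. This is the
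definition used in \cite{AG}. We write $d(t,\cdot)$ for the signed distance to
$\Gamma_t$, taken with the sign of $w(t,\cdot)$.

We are free to choose $w_0$, and we take the gauge of $\Omega_0$ minus one,
for which the Hopf formula \cite{Hopf,BE} is especially easy to handle. Fix
$x_0\in\Omega_0$. The polar set
\[
\Pi:=\{p\in\R^N:\ p\cdot(y-x_0)\leq1\text{ for all }y\in\Omega_0\}
\]
is a compact neighborhood of the origin. From now on, $w$ denotes the function
\begin{equation}\label{def:w}
w(t,x):=\sup_{p\in\Pi}\psi_p(t,x),\qquad
\psi_p(t,x):=p\cdot(x-x_0)-tH(p)-1.
\end{equation}
It is convex and Lipschitz continuous on $Q$. Since $H$ is nonnegative and
bounded on $\Pi$, it satisfies
\begin{equation}\label{w:basic}
w\geq-1,\qquad w(t,x_0)=-1,\qquad
\lim_{|x|\to\infty}w(t,x)=+\infty\ \text{ uniformly for bounded }t.
\end{equation}

\begin{prop}[An explicit level set function]\label{prop:w}
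\leavevmode
\begin{itemize}
\item[$(i)$] The function $w_0:=w(0,\cdot)$ is admissible, and $w$ is the
viscosity solution of $(P^0_{HJ})$.
\item[$(ii)$] For each $T>0$ there is $R>0$ such that $|d|\leq R|w|$ on
$[0,T]\times\R^N$.
\end{itemize}
\end{prop}

\section{Main result}\label{s:main}

The following statement contains \cite[Theorem 3.1]{AG}.

\begin{theo}[Sharp interface limit]\label{th:main}
Let Assumptions \ref{hyp:f} and \ref{hyp:g} hold. Let $u^\ep$ solve $(P^\ep)$,
and let $d$ be as in subsection \ref{ss:limit}. Then, for all
$0<\tau\leq T<\infty$ and $\beta>0$,
\begin{itemize}
\item[$(i)$] $\displaystyle
\sup_{\tau\leq t\leq T}\ \sup_{\{x:\,d(t,x)\leq-\beta\}}|1-u^\ep(t,x)|\to0$
\quad as $\ep\to0$;
\item[$(ii)$] $\displaystyle
\sup_{0\leq t\leq T}\ \sup_{\{x:\,d(t,x)\geq\beta\}}|u^\ep(t,x)|\to0$
\quad as $\ep\to0$.
\end{itemize}
\end{theo}

Proposition \ref{prop:w} is checked in Section \ref{s:motion}. Section
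\ref{s:initial} gives a rough lower bound near $t=0$, which comes from the
heat equation. Statement $(i)$ is proved in Section \ref{s:below}, and
statement $(ii)$ in Section \ref{s:above}.

\section{The motion of the limit interface}\label{s:motion}

\begin{proof}[Proof of Proposition \ref{prop:w}]
$(i)$ By the bipolar theorem, $w(0,\cdot)+1$ is the Minkowski gauge of
$\Omega_0$ centered at $x_0$. Hence $w(0,\cdot)$ is admissible. As a
continuous supremum of the classical solutions $\psi_p$, the function $w$ is a
viscosity subsolution.

To see that it is a supersolution, let $\varphi$ be smooth and let $w-\varphi$
have a local minimum at $(t,x)$, with $t>0$. Then
$(a,q):=(\partial_t\varphi,\nabla\varphi)(t,x)$ is a subgradient of the convex
function $w$ at $(t,x)$. Since $w(s,y)+1$ is positively homogeneous of degree
one in $(s,y-x_0)$, this means that
\[
w(s,y)\geq as+q\cdot(y-x_0)-1\quad\text{on }Q,
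\quad\text{with equality at }(t,x).
\]
Taking $s=0$ and $y\in\Omega_0$ shows that $q\in\Pi$. Therefore
$w(t,x)\geq\psi_q(t,x)$, which reads $t\,(a+H(q))\geq0$, as required.

$(ii)$ By \eqref{w:basic}, there is $R>0$ such that $|y-x_0|\leq R$ whenever
$y\in\Gamma_t$ and $t\leq T$. Let $t\leq T$ and $x=x_0+re$, with $r\geq0$ and
$|e|=1$. The convex function $\lambda\mapsto w(t,x_0+\lambda e)$ equals $-1$
at $0$ and vanishes at some $r_0\in(0,R]$. It thus lies below
$(\lambda-r_0)/r_0$ on $[0,r_0]$, and above it on $[r_0,\infty)$. Hence
$|w(t,x)|\geq|r-r_0|/r_0\geq|d(t,x)|/R$.
\end{proof}

\section{Persistence for small times}\label{s:initial}

We do not need to know that a layer forms, only that $u^\ep$ does not collapse
inside $\Omega_0$.

\begin{lem}[Persistence]\label{lem:initial}
Let $K\subset Q$ be a compact set on which $w<0$. There is $\sigma\in(0,1)$
such that, for all small $\ep$ and all $z=(t,x)\in Q$,
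\[
t\leq\sigma\ \text{ and }\ \dist(z,K)\leq\sigma
\quad\Longrightarrow\quad u^\ep(z)>\sigma.
\]
\end{lem}

\begin{proof}
If $\sigma$ is small enough, then $g(x)>2\sigma$ at all such points. Indeed,
otherwise we could let $\sigma\to0$ along a sequence and find $(0,y)\in K$
with $g(y)=0$, whereas $w(0,y)<0$ means that $y\in\Omega_0$. Next, $f\geq0$
gives $u^\ep(t,\cdot)\geq e^{\ep t\Delta}g$. As $g$ is bounded and uniformly
continuous, $e^{\ep t\Delta}g\geq g-\sigma$ for all $t\in[0,1]$ once $\ep$ is
small.
\end{proof}

\section{Propagation from below}\label{s:below}

\subsection{Lower estimates at the boundary of a ball}

Suppose that $u^\ep$ is bounded away from zero in a space-time ball. The next
lemma says that $u^\ep$ is then close to $1$ at any boundary point where the
ball advances more slowly than the minimal front.

\begin{lem}[Slow balls]\label{lem:ball}
Let $\ep_k\to0$, let $z_k\in Q$ converge to $\bar z\in(0,\infty)\times\R^N$,
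and let $\zeta_k\to\bar\zeta$ in $\R^{1+N}$. Write
$(a,p):=\bar z-\bar\zeta$. Assume that $a+H(p)>0$ and that, for some
$\sigma\in(0,1)$ and all large $k$,
\[
u^{\ep_k}\geq\sigma\quad\text{in }Q\cap B(\zeta_k,|z_k-\zeta_k|).
\]
Then $u^{\ep_k}(z_k)\to1$.
\end{lem}

\begin{proof}
The hypotheses pass to subsequences, so it is enough to prove the convergence
along one. With $z_k=(t_k,x_k)$, we may assume that $x_k/\ep_k$ converges
modulo $\Lambda$ to some $\xi\in\R^N$. Since $t_k/\ep_k\to\infty$, interior
parabolic estimates also let us assume that the functions
$h\mapsto u^{\ep_k}(z_k+\ep_kh)$ converge, locally uniformly in $\R^{1+N}$, to
an entire solution $0\leq u_\infty\leq1$ of
\[
\partial_tu_\infty=\Delta u_\infty+f(x+\xi,u_\infty).
\]
We have to show that $u_\infty(0,0)=1$. The point $z_k+\ep_kh$ belongs to
$B(\zeta_k,|z_k-\zeta_k|)$ exactly when
$2(z_k-\zeta_k)\cdot h+\ep_k|h|^2<0$. Letting $k\to\infty$, we obtain
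\begin{equation}\label{half}
u_\infty(t,x)\geq\sigma\quad\text{whenever }at+p\cdot x<0.
\end{equation}

Choose a unit vector $n$ with $p=|p|n$ (any one if $p=0$), and then $c<c^*(n)$
with $a+c|p|>0$. For $m\in\mathbb N$, pick $y_m\in\xi+\Lambda$ with
$y_m=cmn+O(1)$. By periodicity, $(t,x)\mapsto u_\infty(t-m,x-y_m)$ solves
\eqref{eq}. For large $m$, all $x$ with $x\cdot n\leq0$ satisfy
\[
-am+p\cdot(x-y_m)\leq-am-p\cdot y_m=-(a+c|p|)m+O(1)<0.
\]
By \eqref{half}, this solution is therefore above the function $V$ of Theorem
\ref{th:known} $(ii)$ at $t=0$, and hence for all $t\geq0$. Evaluating at
$(m,y_m)$ gives
\[
u_\infty(0,0)\geq V(m,y_m).
\]
The right-hand side tends to $1$, because $y_m\cdot n/m\to c<c^*(n)$.
\end{proof}

\subsection{Lower estimates behind the interface}

For $\delta\in(0,1)$, define
\[
K_\delta:=\{(s,y)\in Q:\ w(s,y)+\delta s\leq-\delta\}.
\]
This set is compact by \eqref{w:basic}. The main step of the proof is the
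following.

\begin{prop}[Positivity behind the interface]\label{prop:positive}
For each $\delta\in(0,1)$ there is $\sigma\in(0,1)$ such that $u^\ep>\sigma$
on $K_\delta$ for all small $\ep$.
\end{prop}

\begin{proof}
Let $\sigma$ be given by Lemma \ref{lem:initial} with $K=K_\delta$. For
$z\in Q$ and $\zeta=(s,y)\in Q$, set
\[
\Phi(z,\zeta):=w(\zeta)+\delta s+\frac{|z-\zeta|^2}{\sigma^2}.
\]
Since $w\geq-1$,
\begin{equation}\label{sublevel}
\Phi(z,\zeta)\leq-\delta\quad\Longrightarrow\quad
\zeta\in K_\delta\ \text{ and }\ |z-\zeta|<\sigma.
\end{equation}
In particular, the set $S:=\{\Phi\leq-\delta\}$ is compact.

Suppose that, along a sequence $\ep_k\to0$, the closed sets
$Z_k:=\{z\in Q:u^{\ep_k}(z)\leq\sigma\}$ meet $K_\delta$. Any
$z\in Z_k\cap K_\delta$ satisfies $(z,z)\in S$. Hence $\Phi$ attains its
minimum over $Z_k\times Q$ at some $(z_k,\zeta_k)\in S$. Along a subsequence,
these points converge to some $(\bar z,\bar\zeta)\in S$. Write
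$\bar z=(\bar t,\bar x)$, $\bar\zeta=(\bar s,\bar y)$ and
$(a,p):=\bar z-\bar\zeta$.

By \eqref{sublevel}, $\dist(z_k,K_\delta)<\sigma$. As $z_k\in Z_k$, Lemma
\ref{lem:initial} forces the time coordinate of $z_k$ to exceed $\sigma$ for
large $k$. Thus $\bar t\geq\sigma$. Since $|\bar z-\bar\zeta|<\sigma$, we also
have $\bar s>0$.

We now use the minimality in each variable. First, $\zeta_k$ minimizes
$\Phi(z_k,\cdot)$ over $Q$, so $\bar\zeta$ minimizes $\Phi(\bar z,\cdot)$. The
supersolution property of $w$ at $\bar\zeta$, with the test function
$\zeta\mapsto-\delta s-|\bar z-\zeta|^2/\sigma^2$, gives
\[
-\delta+\frac{2}{\sigma^2}\big(a+H(p)\big)\geq0,
\qquad\text{so that}\qquad a+H(p)>0.
\]
Second, $z_k$ is a point of $Z_k$ nearest to $\zeta_k$, so
\[
u^{\ep_k}>\sigma\quad\text{in }Q\cap B(\zeta_k,|z_k-\zeta_k|).
\]
Lemma \ref{lem:ball} now yields $u^{\ep_k}(z_k)\to1$, which contradicts
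$u^{\ep_k}(z_k)\leq\sigma<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} $(i)$]
Let $\ep_k\to0$, and let $z_k\in[\tau,T]\times\R^N$ satisfy
$d(z_k)\leq-\beta$. It is enough to show that $u^{\ep_k}(z_k)\to1$ along a
subsequence. Proposition \ref{prop:w} $(ii)$ gives $w(z_k)\leq-\beta/R$. By
\eqref{w:basic}, we may therefore assume that
$z_k\to\bar z\in[\tau,T]\times\R^N$, with $w(\bar z)<0$.

Take $\delta>0$ and $r>0$ so small that $B(\bar z,3r)\subset K_\delta$, and
put $\zeta_k:=z_k-(r,0)$. For large $k$, the ball $B(\zeta_k,r)$ lies in
$K_\delta$, where $u^{\ep_k}>\sigma$ by Proposition \ref{prop:positive}. Lemma
\ref{lem:ball}, with $(a,p)=(r,0)$, gives $u^{\ep_k}(z_k)\to1$.
\end{proof}

\section{Control from above}\label{s:above}

Following \cite{AG}, we place minimal fronts above $u^\ep$. As in
\cite{Rossi-survey}, finitely many directions suffice, so we need no
information on how the fronts depend on the direction.

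\begin{proof}[Proof of Theorem \ref{th:main} $(ii)$]
Let $\theta:=\beta/(2R)$, with $R$ from Proposition \ref{prop:w} $(ii)$. It is
enough to show that $u^\ep\to0$ uniformly on the closed set
\[
F:=\{(t,x)\in[0,T]\times\R^N:\ w(t,x)\geq2\theta\}.
\]

Fix $p\in\Pi\setminus\{0\}$, and let $U$ be the profile of a pulsating front
with direction $n=p/|p|$ and speed $c^*(n)$. Since $\max g<1$, there is $M$
such that $U\geq\max g$ on $(-\infty,-M]\times\R^N$. The function $\psi_p/|p|$
differs from $x\cdot n-c^*(n)t$ by a constant. Hence
\[
\overline u(t,x):=U\left(\frac{\psi_p(t,x)}{\ep|p|}-M,\ \frac x\ep\right)
\]
is a time shift of the rescaled front, and solves the equation in $(P^\ep)$.
Moreover $\overline u(0,\cdot)\geq g$, because $\psi_p(0,\cdot)\leq0$ in
$\Omega_0$ and $g=0$ elsewhere. By comparison, $0\leq u^\ep\leq\overline u$.
Consequently $u^\ep\to0$ uniformly on the relatively open set
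\[
O_p:=\{z\in Q:\ \psi_p(z)>\theta\}.
\]

By \eqref{def:w}, the sets $O_p$ cover $F$. If $(e_i)$ is the canonical basis
of $\R^N$ and $\kappa>0$ is small, then $\pm\kappa e_i\in\Pi$, and the part of
$F$ outside the $2N$ sets $O_{\pm\kappa e_i}$ is compact. Thus finitely many
$O_p$ cover $F$, and the theorem is proved.
\end{proof}

\begin{rem}
The continuity of $c^*$ served only to define $\Gamma_t$ through $(P^0_{HJ})$
and to identify it with the zero set of \eqref{def:w}. The estimates on
$u^\ep$ in $\{w<0\}$ and in $\{w>0\}$ use nothing about the map
$n\mapsto c^*(n)$ beyond its boundedness and Theorem \ref{th:known}.
\end{rem}

\end{document}
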